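\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ar}{\mathrel{\mathcal{R}}}
\newcommand{\el}{\mathrel{\mathcal{L}}}
\newcommand{\jay}{\mathrel{\mathcal{J}}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\lam}{\lambda}
\newcommand{\sm}{\setminus}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The Dales--\.Zelazko conjecture for countable monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

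\begin{abstract}
Dales and \.Zelazko conjectured that a unital Banach algebra is finite dimensional whenever all of its maximal left ideals are finitely generated. For the algebra $\ell^1(S)$ of a monoid $S$, White proved this unless $S$ is left pseudo-finite, that is, has finite left diameter. The exceptional class has since been found to be very large.

We prove the conjecture for $\ell^1(S)$ for every countable monoid $S$, and more generally whenever $|S|<\cont$. With no restriction on cardinality, we prove it for every monoid that has no free subsemigroup of rank 2, and for every monoid that embeds in a stable monoid. These classes include all periodic, residually finite and linear monoids, and all monoids satisfying a non-trivial identity. The conjecture also holds for the classical infinite monoids of transformations and partitions. The main step combines an exponential decay estimate for functionals annihilating a closed, finitely generated left ideal with a semigroup version of Kakutani's weighted shift.
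\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is finite generation of maximal left ideals in the Banach algebra $\ell^1(S)$ of a monoid $S$, and the extent to which it forces $S$ to be finite.

A left ideal of a unital Banach algebra $A$ is \emph{finitely generated} if it has the form $Am_1+\dots+Am_n$; no closure is taken. Sinclair and Tullo \cite{ST} showed that $A$ is finite dimensional if all its closed left ideals are finitely generated. Dales and \.Zelazko \cite{DZ} conjectured that it is enough to assume this of the maximal left ideals. The conjecture holds for commutative algebras, by a theorem of Ferreira and Tomassini \cite{FT}, for $C^*$-algebras \cite{BK}, and for the algebra of bounded operators on many Banach spaces \cite{DKKKL}.

The case of semigroup algebras was taken up by White \cite{White}, who examined one particular maximal left ideal of $\ell^1(S)$, the augmentation ideal. He showed that it is finitely generated exactly when $S$ has a property now called left pseudo-finiteness. This proves the conjecture for groups, and for weakly right cancellative monoids, since such a monoid is left pseudo-finite only if it is finite. Weighted group algebras are considered in \cite{White,White2}.

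White's theorem prompted a study of pseudo-finiteness in its own right. It was related to finite generation of the universal left congruence in \cite{Dandan}, and expressed as finiteness of a parameter, the left diameter, in \cite{Gould}. This work has shown that pseudo-finite monoids are plentiful, and that they can be far from finite in structure. Every monoid with a zero is pseudo-finite, and at the other extreme a pseudo-finite monoid need not have a minimal ideal \cite{Gould}. East, Gould, Miller, Quinn-Gregson and Ru\v{s}kuc \cite{EGMQR} found that many of the classical infinite monoids of transformations and partitions have left diameter at most 4; see \cite{EGMQ} for endomorphism monoids of chains. For all such monoids the augmentation ideal is finitely generated, so the question that gave rise to the theory requires other maximal left ideals, possibly of infinite codimension. To our knowledge it has not been answered even for finitely generated monoids.

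Our aim is to answer it for all countable monoids, equivalently for all separable algebras $\ell^1(S)$, and for several wide classes of uncountable monoids.

\begin{mainthm}
Let $S$ be an infinite monoid satisfying at least one of the following conditions:
\begin{enumerate}
\item $|S|<\cont$;
\item $S$ has no free subsemigroup of rank $2$;
\item $S$ embeds in a stable monoid;
\item some commutative subsemigroup of $S$ has more than $|S|$ homomorphisms to the circle group.
\end{enumerate}
Then $\ell^1(S)$ has a maximal left ideal that is not finitely generated.
\end{mainthm}

We do not settle the conjecture for every uncountable monoid. What remains is described in Open Problem \ref{op}.

The preliminary material is in Section \ref{sec:prelim}, where we also reduce the problem to monoids with zero all of whose non-zero ideals are cofinite. The other sections contain the three parts of the proof.
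\begin{itemize}
\item Section \ref{sec:characters} deals with condition (4) by a counting argument (Theorem \ref{thm:characters}). This covers countable monoids with an element of infinite order, and the monoids of \cite{EGMQR}. The argument adapts the separation principle behind Jamison's theorem on unimodular eigenvalues \cite{Jamison}.
\item Section \ref{sec:noleast}, which is the core of the paper, treats monoids whose non-zero elements have finitely many divisors (Theorem \ref{thm:divisors}). Here every element other than the identity may be nilpotent, and there may be no characters to count. We show that a closed, finitely generated left ideal obeys an exponential estimate, and then construct a proper principal left ideal that violates every such estimate. The construction uses the pattern of Kakutani's weighted shift \cite[p.~282]{Rickart}, together with the minimality argument by which Bertrand \cite{Bertrand} obtained synchronising words from the specification property.
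\item Section \ref{sec:least} treats monoids with a least non-zero ideal, and completes the proof under conditions (3), (1) and (2), in that order (Theorems \ref{thm:stable}, \ref{thm:countable} and \ref{thm:free}).
\end{itemize}

\section{Notation and Summary of Results}\label{sec:prelim}

We begin by fixing terminology and making the reduction mentioned above. For Green's relations and other basic notions of semigroup theory, see \cite{Howie}.

\subsection{Finitely generated left ideals}\label{subsec:ideals}

All algebras are complex, and the identity of a unital Banach algebra has norm 1. A proper left ideal contains no invertible element, so it lies at distance 1 from the identity. In particular, maximal left ideals are closed. The spectral radius of an element $u$ is denoted by $r(u)$.

\begin{defn}
A unital algebra is \emph{max-finite} if each of its maximal left ideals is finitely generated. A monoid $S$ is \emph{max-finite} if $\ell^1(S)$ is.
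\end{defn}

Thus the conjecture for semigroup algebras asserts that every max-finite monoid is finite. Quotients of a max-finite algebra are max-finite, and $A$ is max-finite if and only if $A\times\CC$ is.

The first part of the following lemma is the open mapping theorem, applied to the map $(a_1,\dots,a_n)\mapsto\sum_i a_im_i$. The second is \cite[Lemma 2.1]{White}.

\begin{lem}\label{lem:open}
Let $L=Am_1+\dots+Am_n$ be a closed left ideal of a unital Banach algebra $A$.
\begin{enumerate}
\item There exists $C\in\N$ such that every $x\in L$ can be written as $x=\sum_i a_im_i$ with $\sum_i\|a_i\|\leq C\|x\|$.
\item Every dense subset of $L$ contains a finite generating set for $L$.
\end{enumerate}
\end{lem}

The next fact is due to Dales and \.Zelazko \cite[Section 2]{DZ}. We include a short proof.

\begin{lem}\label{lem:codim}
In a max-finite algebra $A$, every left ideal of finite codimension is finitely generated.
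\end{lem}

\begin{proof}
We use induction on the codimension of the left ideal $L$, the case $L=A$ being clear. If $L\neq A$, choose a left ideal $L'\supset L$ such that the module $L'/L$ is simple, and choose $x\in L'\sm L$. Then $L'=L+Ax$, and $M=\{a\in A : ax\in L\}$ is a maximal left ideal. By induction $L'$ is finitely generated, so $L'=Al_1+\dots+Al_n+Ax$ for some $l_i\in L$. It follows that $L=Al_1+\dots+Al_n+Mx$, which is finitely generated because $M$ is.
\end{proof}

\subsection{Semigroup algebras}\label{subsec:algebras}

For a monoid $S$, the Banach algebra $\ell^1(S)$ consists of the sums $x=\sum_{s\in S}x(s)s$ with $\|x\|=\sum_s|x(s)|<\infty$, with multiplication extending that of $S$. Its \emph{augmentation ideal} consists of those $x$ with $\sum_s x(s)=0$. This is finitely generated as a left ideal if and only if $S$ is left pseudo-finite \cite[Theorem 1.7]{White}. We shall use only the following special case.

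\begin{prop}[{\cite[Corollary 1.6]{White}}]\label{prop:group}
If $G$ is a group and the augmentation ideal of $\ell^1(G)$ is finitely generated as a left ideal, then $G$ is finite.
\end{prop}

A surjective homomorphism of monoids induces a surjective homomorphism of their algebras. Hence quotients of max-finite monoids are max-finite.

Suppose that $T$ is a non-trivial monoid with a zero. The point mass $\delta_0$ at the zero is a central idempotent spanning an ideal of $\ell^1(T)$. We write
\[A(T)=\ell^1(T)/\CC\delta_0,\]
and identify this algebra with the Banach space $\ell^1(T\sm\{0\})$, so that the zero of $T$ becomes the zero of $A(T)$. Since $\ell^1(T)\cong A(T)\times\CC$, the monoid $T$ is max-finite if and only if $A(T)$ is. If $S^0$ denotes $S$ with a new zero adjoined, then $A(S^0)=\ell^1(S)$; thus $S^0$ is max-finite whenever $S$ is.

\begin{lem}\label{lem:fg}
Let $S$ be a max-finite monoid.
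\begin{enumerate}
\item Every congruence of finite index on $S$ is finitely generated as a left congruence.
\item Every cofinite ideal $I$ of $S$ has the form $I=SU$ for some finite set $U\subseteq I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a left congruence $\rho$, let $K_\rho$ be the kernel of the natural linear map $\ell^1(S)\to\ell^1(S/\rho)$. This is a closed left ideal, and the differences $a-b$ with $(a,b)\in\rho$ span a dense subspace of it. If $\rho$ has finite index, then by Lemmas \ref{lem:codim} and \ref{lem:open}(2) finitely many such differences $a_i-b_i$ generate $K_\rho$. Let $\sigma\subseteq\rho$ be the left congruence generated by the pairs $(a_i,b_i)$. Then $K_\rho\subseteq K_\sigma$, so $\rho=\sigma$.

(2) In the same way, $\ell^1(I)$ is generated as a left ideal by a finite set $U\subseteq I$. Every element of this left ideal is supported in $SU$, so $I=SU$.
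\end{proof}

\subsection{Just infinite monoids, and summary of results}\label{subsec:summary}

Let $T$ be a monoid with zero. We call $T$ \emph{just infinite} if it is infinite and each of its non-zero ideals is cofinite; note that this concerns only Rees quotients. We call $T$ \emph{prime} if $aTb\neq\{0\}$ for all non-zero $a,b\in T$. Applying this condition twice, we see that a prime monoid satisfies
\begin{equation}\label{eq:prime}
aJb\neq\{0\}\quad\text{for all non-zero $a,b\in T$ and every non-zero ideal $J$.}
\end{equation}
An element $a$ is a \emph{divisor} of $b$ if $b\in TaT$.

The following reduction is the analogue of passing from an infinite, finitely generated group to a just infinite quotient.

\begin{prop}\label{prop:reduction}
If $S$ is an infinite max-finite monoid, then $S^0$ has a Rees quotient that is just infinite and max-finite. Moreover, every just infinite max-finite monoid $T$ is prime, and satisfies one of the following:
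\begin{enumerate}
\item $T$ is countable, and each non-zero element of $T$ has finitely many divisors;
\item $T$ has a least non-zero ideal.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the ideals of $S^0$ with infinite complement; $\{0\}$ is one of them. If the union of a chain of such ideals were cofinite, then by Lemma \ref{lem:fg}(2) it would equal a member of the chain, which is absurd. By Zorn's Lemma there is a maximal such ideal $J$, and $S^0/J$ is just infinite and max-finite.

Now let $T$ be just infinite and max-finite, and suppose that $aTb=\{0\}$ with $a,b\neq0$. By Lemma \ref{lem:fg}(2) we have $TbT=TU$ for a finite set $U\subseteq TbT$. Every element of the cofinite set $TaT$ annihilates $U$, so $TbT$ is finite. But $TbT$ is also cofinite, a contradiction. Thus $T$ is prime.

Suppose that (2) fails, so that the non-zero ideals of $T$ have intersection $\{0\}$. Each non-zero element then lies outside some cofinite ideal, and so do all its divisors. Hence it has finitely many divisors. Next, take a countably infinite set of non-zero elements, and let $D$ be the set of their divisors. Then $D$ is countably infinite and $T\sm D$ is an ideal, so $T\sm D=\{0\}$. Thus (1) holds.
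\end{proof}

For a Rees quotient $T=S^0/J$ we regard $T\sm\{0\}$ as a subset of $S$. A product that is non-zero in $T$ has the same value in $S$.

A monoid is \emph{stable} if, for all elements $a$ and $b$,
\[a\jay ab\ \Rightarrow\ a\ar ab\qquad\text{and}\qquad a\jay ba\ \Rightarrow\ a\el ba.\]
Direct products of stable monoids are stable. So is every \emph{group-bound} monoid, that is, one in which each element has a power lying in a subgroup. Indeed, suppose that $a=xaby$, and choose $n$ such that $g=(by)^n$ lies in a subgroup, with inverse $g'$. Then $a=x^nag$, so $a=agg'$, whence $a\ar ab$; the other implication is dual. Periodic monoids and full matrix monoids over fields are group-bound. Therefore all periodic, residually finite and linear monoids embed in stable monoids.

Table \ref{table:results} lists the classes in which max-finite monoids are shown to be finite. All the conditions of the Main Theorem are self-dual, so it holds equally for maximal right ideals.

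\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
Class of monoids & Cardinality & Reference\\
\hline\hline
Weakly right cancellative & Any & \cite{White}\\
Commutative & Any & \cite{FT}\\
\hline
All monoids & $<\cont$ & Theorem \ref{thm:countable}\\
Periodic & Any & Theorem \ref{thm:stable}\\
Residually finite & Any & Theorem \ref{thm:stable}\\
Linear over a field & Any & Theorem \ref{thm:stable}\\
No free subsemigroup of rank 2 & Any & Theorem \ref{thm:free}\\
Satisfying a non-trivial identity & Any & Theorem \ref{thm:free}\\
\hline
\end{tabular}
\vspace{0.5em}
\caption{Classes of monoids $S$ for which $\ell^1(S)$ satisfies the conjecture.}
\label{table:results}
\end{table}

\section{Monoids with Many Characters}\label{sec:characters}

By a \emph{character} of a semigroup we mean a homomorphism to the group of complex numbers of modulus 1. In this section we attach a maximal left ideal of $\ell^1(S)$ to each character of a commutative subsemigroup of $S$. These ideals are uniformly far apart, which limits how many of them can be finitely generated.

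\begin{lem}\label{lem:proper}
Let $Q$ be a commutative subsemigroup of a monoid $S$, and let $\chi$ be a character of $Q$. Then the elements $q-\chi(q)1$ \emph{(}$q\in Q$\emph{)} generate a proper left ideal of $\ell^1(S)$.
\end{lem}

\begin{proof}
Suppose that $1=\sum_{i=1}^m a_i(q_i-\chi(q_i)1)$, where $a_i\in\ell^1(S)$ and $q_i\in Q$. For $n\in\N$ put
\[w=\prod_{i=1}^m\Big(\frac1n\sum_{k=1}^n\chi(q_i)^{-k}q_i^k\Big)\in\ell^1(Q).\]
The character $\chi$ extends to a multiplicative functional of norm 1 on $\ell^1(Q)$, and $\chi(w)=1$, so $\|w\|\geq1$. The factors of $w$ commute and have norm at most 1, so a telescoping sum gives $\|(q_i-\chi(q_i)1)w\|\leq2/n$ for each $i$. Hence $1\leq\|w\|\leq\frac2n\sum_i\|a_i\|$, which is false for large $n$.
\end{proof}

\begin{thm}\label{thm:characters}
If $S$ is an infinite max-finite monoid, then every commutative subsemigroup of $S$ has at most $|S|$ characters.
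\end{thm}

\begin{proof}
Let $Q$ be a commutative subsemigroup, and fix a dense subset $D$ of $\ell^1(S)$ with $|D|=|S|$. For each character $\chi$ of $Q$, Lemma \ref{lem:proper} provides a maximal left ideal $M_\chi$ containing all the elements $q-\chi(q)1$. Choose generators $m_{\chi,1},\dots,m_{\chi,n}$ of $M_\chi$, a corresponding constant $C\in\N$ as in Lemma \ref{lem:open}(1), and elements $d_i\in D$ with $\|m_{\chi,i}-d_i\|\leq1/(8C)$. There are only $|S|$ possibilities for the tuple $(n,C,d_1,\dots,d_n)$, so it suffices to show that it determines $\chi$.

Suppose that distinct characters $\chi$ and $\chi'$ give the same tuple. A complex number of modulus 1, other than 1 itself, has a positive power at distance at least 1 from 1. Hence there exists $q\in Q$ with $|\chi(q)-\chi'(q)|\geq1$. Write
\[x=q-\chi(q)1=\sum_i a_im_{\chi,i}\qquad\text{with}\qquad\sum_i\|a_i\|\leq2C,\]
and put $y=\sum_i a_im_{\chi',i}\in M_{\chi'}$. Then $\|y-x\|\leq1/2$. Thus $M_{\chi'}$ contains the invertible element
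\[y-(q-\chi'(q)1)=(\chi'(q)-\chi(q))1+(y-x),\]
a contradiction.
\end{proof}

An infinite monogenic semigroup has $\cont$ characters, so we obtain:

\begin{cor}\label{cor:periodic}
Every max-finite monoid of cardinality less than $\cont$ is periodic.
\end{cor}

Theorem \ref{thm:characters} also applies to the monoids whose diameters are computed in \cite{EGMQR}. Let $X$ be an infinite set, and let $\kappa\leq|X|$ be an infinite cardinal. We write $\mathcal{S}_X$ for the symmetric group on $X$. The Baer--Levi semigroup $\mathcal{BL}_{X,\kappa}$ consists of the injections $X\to X$ whose image omits exactly $\kappa$ points, and its dual $\mathcal{DBL}_{X,\kappa}$ consists of the surjections $X\to X$ all of whose fibres have size $\kappa$.

\begin{cor}\label{cor:classical}
Let $S$ be a monoid with $|S|\leq2^{|X|}$ containing a copy of $\mathcal{S}_X$, $\mathcal{BL}_{X,\kappa}$ or $\mathcal{DBL}_{X,\kappa}$. Then $S$ is not max-finite. In particular, this applies to every semigroup in \cite[Table 1]{EGMQR}, with an identity adjoined where necessary.
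\end{cor}

\begin{proof}
The group $G=(\mathbb{Z}/2\mathbb{Z})^X$ is a vector space of dimension $2^{|X|}$ over the field of two elements, so it has $2^{2^{|X|}}$ characters. It acts faithfully on $X_1=X\times\{0,1\}$, and hence embeds in $\mathcal{S}_X$. Let $X_2$ be a set of size $\kappa$. For fixed $\beta\in\mathcal{BL}_{X_2,\kappa}$, the maps $g\sqcup\beta^n$ ($g\in G$, $n\geq1$) on $X_1\sqcup X_2$ form a commutative subsemigroup of a copy of $\mathcal{BL}_{X,\kappa}$. For fixed $\beta\in\mathcal{DBL}_{X_2,\kappa}$, the maps $g\times\beta^n$ on $X_1\times X_2$ form a commutative subsemigroup of a copy of $\mathcal{DBL}_{X,\kappa}$. Both subsemigroups map onto $G$, so Theorem \ref{thm:characters} applies in each case.
\end{proof}

\section{Just Infinite Monoids: No Least Non-zero Ideal}\label{sec:noleast}

We now exclude the first alternative of Proposition \ref{prop:reduction}. To see the difficulty, consider the monoid of square-free words in three letters, with a zero replacing all other words \cite{MH}. It is infinite, and it is pseudo-finite because it has a zero, but none of its subsemigroups has a non-trivial character. So neither the augmentation ideal nor Theorem \ref{thm:characters} is of any use.

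Throughout this section, $T$ is a countably infinite prime monoid with zero in which each non-zero element has finitely many divisors, and $A=A(T)$. We first introduce a height function on $T$ and use it to obtain a necessary condition for a closed left ideal to be finitely generated. We then construct a maximal left ideal that fails the condition.

List the non-zero elements of $T$ as $s_1,s_2,\dots$. Let $B_0$ be the set of divisors of 1, and let $B_{n+1}$ be the set of divisors of non-zero elements of $B_nB_n\cup\{s_{n+1}\}$. The sets $B_0\subseteq B_1\subseteq\cdots$ are finite, closed under taking divisors, and have union $T\sm\{0\}$. The \emph{height} of a non-zero element $s$ is $h(s)=\min\{n : s\in B_n\}$. We have $h(1)=0$, and if $st\neq0$ then
\[\max\{h(s),h(t)\}\leq h(st)\leq\max\{h(s),h(t)\}+1.\]
In particular,
\begin{equation}\label{eq:height}
0\leq h(st)-h(s)\leq h(t)+1\qquad\text{whenever }st\neq0.
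\end{equation}
For $n\geq0$, the set $I_n=\{0\}\cup\{s\neq0 : h(s)\geq n\}$ is a cofinite, and hence non-zero, ideal of $T$. The elements of $A$ supported in $I_n$ form a closed ideal, which we denote by $A_n$.

White observed that closed, finitely generated left ideals of a measure algebra are weak$^*$-closed \cite[proof of Theorem 3.5]{White}. The next result is a quantitative statement of the same kind.

\begin{prop}\label{prop:decay}
Let $L$ be a proper, closed, finitely generated left ideal of $A$. Then there exists $N\in\N$ such that, for every $k\geq0$,
\[x\in A_{kN}\ \text{ and }\ 1-x\in L\qquad\Rightarrow\qquad\|x\|\geq\tfrac12\,3^k.\]
\end{prop}

\begin{proof}
Identify the dual space of $A$ with the space of bounded functions on $T\sm\{0\}$, and let $L^\perp$ be the annihilator of $L$. Let $m_1,\dots,m_n$ generate $L$, and let $C$ be as in Lemma \ref{lem:open}(1). For a bounded functional $\psi$, put
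\[\Delta(\psi)=\sup\{|\psi(sm_i)| : s\in T\sm\{0\},\ 1\leq i\leq n\}.\]
Since $|\psi(\sum_i a_im_i)|\leq\Delta(\psi)\sum_i\|a_i\|$, the restriction of $\psi$ to $L$ has norm at most $C\Delta(\psi)$. Extending this restriction by the Hahn--Banach theorem and subtracting the extension from $\psi$, we find that
\begin{equation}\label{eq:correct}
\text{there exists }\phi\in L^\perp\text{ with }\|\phi-\psi\|\leq C\Delta(\psi).
\end{equation}
By dominated convergence, we may fix $N\in\N$ such that
\begin{equation}\label{eq:N}
\sum_{t\neq0}|m_i(t)|\min\Big\{1,\frac{h(t)+1}{N}\Big\}\leq\frac1{3C}\qquad(1\leq i\leq n).
\end{equation}

We claim that for each $k\geq0$ there exists $\phi_k\in L^\perp$ such that
\begin{equation}\label{eq:claim}
|\phi_k(1)|\geq\tfrac12(1+3^{-k}),\qquad\text{and}\qquad|\phi_k(s)|\leq3^{-k}\ \text{ whenever }h(s)\geq kN.
\end{equation}
Since $L$ lies at distance 1 from the identity, there exists $\phi_0\in L^\perp$ with $\phi_0(1)=\|\phi_0\|=1$. This gives the case $k=0$.

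Suppose that $\phi_k$ has been found. Define $\tau:T\sm\{0\}\to[0,1]$ by
\[\tau(s)=\begin{cases}
1&\text{if }h(s)\leq kN,\\
k+1-h(s)/N&\text{if }kN\leq h(s)\leq(k+1)N,\\
0&\text{if }h(s)\geq(k+1)N,
\end{cases}\]
and let $\psi$ be the pointwise product $\tau\phi_k$. For non-zero $s\in T$ we have $\phi_k(sm_i)=0$, so
\[\psi(sm_i)=\psi(sm_i)-\tau(s)\phi_k(sm_i)=\sum_{t\,:\,st\neq0}m_i(t)\big(\tau(st)-\tau(s)\big)\phi_k(st).\]
If $h(st)\leq kN$ then also $h(s)\leq kN$, by \eqref{eq:height}, and the corresponding term vanishes. In every other term we have $|\phi_k(st)|\leq3^{-k}$. Moreover, \eqref{eq:height} gives $|\tau(st)-\tau(s)|\leq\min\{1,(h(t)+1)/N\}$. Hence $\Delta(\psi)\leq3^{-k}/(3C)$, by \eqref{eq:N}.

By \eqref{eq:correct}, there exists $\phi_{k+1}\in L^\perp$ with $\|\phi_{k+1}-\psi\|\leq3^{-k-1}$. If $h(s)\geq(k+1)N$ then $\psi(s)=0$, so $|\phi_{k+1}(s)|\leq3^{-k-1}$. Since $\psi(1)=\phi_k(1)$, we also have
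\[|\phi_{k+1}(1)|\geq\tfrac12(1+3^{-k})-3^{-k-1}=\tfrac12(1+3^{-k-1}).\]
This proves the claim.

Finally, if $x\in A_{kN}$ and $1-x\in L$, then \eqref{eq:claim} gives $\frac12\leq|\phi_k(1)|=|\phi_k(x)|\leq3^{-k}\|x\|$.
\end{proof}

To exploit Proposition \ref{prop:decay} we need elements of very large height whose products we can control. They are supplied by the following dichotomy, which uses only that $T$ is prime. Its proof is modelled on \cite{Bertrand}.

\begin{lem}\label{lem:dichotomy}
At least one of the following holds:
\begin{enumerate}
\item $T$ has a subsemigroup that does not contain $0$ but meets every non-zero ideal;
\item for every non-zero $w\in T$, every finite set $F\subseteq T$ and every non-zero ideal $J$, there exists $t\in J$ such that $wtw\neq0$ and $tFt\subseteq\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (2) fails for $w$, $F$ and $J$. Let
\[P=\{(p,q)\in T\times T : pw\neq0,\ wq\neq0\},\]
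noting that $(1,1)\in P$. For $(p,q)\in P$, let $F(p,q)=\{f\in F : pfq\neq0\}$. This set is non-empty. Indeed, by \eqref{eq:prime} there exists $c\in J$ with $(wq)c(pw)\neq0$. Then $t=qcp$ belongs to $J$ and satisfies $wtw\neq0$, so $tft=qc(pfq)cp$ is non-zero for some $f\in F$.

Choose $(p,q)\in P$ with $|F(p,q)|$ as small as possible, fix $f\in F(p,q)$, and put $g=pfq$. We claim that for all $x,y\in T$,
\begin{equation}\label{eq:sync}
xpw\neq0\ \text{ and }\ wqy\neq0\qquad\Rightarrow\qquad xgy\neq0.
\end{equation}
The hypothesis says that $(xp,qy)\in P$. Clearly $F(xp,qy)\subseteq F(p,q)$, so these sets are equal by minimality. Thus $f\in F(xp,qy)$, which is the conclusion.

Now let $Z=\{z\in T : wqzpw\neq0\}$. For $z,z'\in Z$, applying \eqref{eq:sync} with $x=wqz$ and $y=z'pw$ gives $zgz'\in Z$. It follows that $gZ$ is a subsemigroup and, since $0\notin Z$, that $0\notin gZ$. By \eqref{eq:prime} the set $Z$ meets every non-zero ideal, and hence so does $gZ$. Thus (1) holds.
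\end{proof}

In the next result, the point is that the heights of the $t_j$ grow much faster than the logarithms of the norms in \eqref{eq:resolvent}.

\begin{prop}\label{prop:Kakutani}
There exist non-zero elements $t_j\in I_{3^j}$ \emph{(}$j\geq1$\emph{)} with the following property. Put
\[u=\sum_{i=1}^\infty2^{-i}t_i\qquad\text{and}\qquad u_j=\sum_{i=1}^j2^{-i}t_i.\]
Then, for every $\lam\in\CC$ with $|\lam|=r(u)$ and every $j\geq1$, the element $\lam1-u_j$ is invertible in $A$, and
\begin{equation}\label{eq:resolvent}
\|(\lam1-u_j)^{-1}\|\leq4^{2^j+1}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $T$ has a subsemigroup $H$ as in Lemma \ref{lem:dichotomy}(1), and choose $t_j\in H\cap I_{3^j}$. No product of these elements is zero, and the coefficients of $u$ are non-negative with sum 1. Hence $\|u^n\|=1$ for all $n$, and $r(u)=1$. As $\|u_j\|=1-2^{-j}$, the Neumann series shows that for $|\lam|=1$ the element $\lam1-u_j$ has an inverse of norm at most $2^j$. This gives \eqref{eq:resolvent}.

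Now suppose that Lemma \ref{lem:dichotomy}(2) holds. Put $w_0=1$. We choose $t_j\in I_{3^j}$ inductively so that:
\begin{itemize}
\item[(a)] the element $w_j=w_{j-1}t_jw_{j-1}$ is non-zero;
\item[(b)] every product of $2^j$ factors from $\{t_1,\dots,t_j\}$ is zero.
\end{itemize}
Let $j\geq1$, and suppose that $t_1,\dots,t_{j-1}$ have been chosen. The submonoid $F$ that they generate is finite, by (b); for $j=1$ it is $\{1\}$. So we may choose $t_j\in I_{3^j}$ such that (a) holds and $t_jFt_j=\{0\}$. A non-zero product of factors from $\{t_1,\dots,t_j\}$ then involves $t_j$ at most once, and any run of consecutive factors from $\{t_1,\dots,t_{j-1}\}$ has length at most $2^{j-1}-1$. The product therefore has at most $2^j-1$ factors, proving (b).

The element $w_j$ is a product of $2^j-1$ factors, among which $t_i$ occurs $2^{j-i}$ times for $1\leq i\leq j$. Observe that
\[\sum_{i=1}^j i\,2^{j-i}=2^{j+1}-j-2\leq2(2^j-1).\]
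Since $u$ has non-negative coefficients and $w_j\neq0$, the coefficient of $w_j$ in $u^{2^j-1}$ is at least
\[\prod_{i=1}^j(2^{-i})^{2^{j-i}}\geq4^{-(2^j-1)}.\]
The spectral radius formula now gives $r(u)\geq1/4$. On the other hand, $u_j^{2^j}=0$ by (b). So if $|\lam|=r(u)$ then $\lam1-u_j$ is invertible, and
\[\|(\lam1-u_j)^{-1}\|=\Big\|\sum_{n=0}^{2^j-1}\lam^{-n-1}u_j^n\Big\|\leq\sum_{n=0}^{2^j-1}4^{n+1}\leq4^{2^j+1}.\qedhere\]
\end{proof}

We can now play the two propositions against each other.

\begin{thm}\label{thm:divisors}
Let $T$ be a countably infinite prime monoid with zero in which each non-zero element has finitely many divisors. Then $A(T)$ has a proper principal left ideal that is contained in no proper, closed, finitely generated left ideal. In particular, $T$ is not max-finite.
\end{thm}

\begin{proof}
Let $u$ and $u_j$ be as in Proposition \ref{prop:Kakutani}, and choose $\lam$ in the spectrum of $u$ with $|\lam|=r(u)$. The element $v=\lam1-u$ is not invertible, but it is the limit of a sequence of invertible elements $v_n$. If we had $bv=1$, then $bv_n$ would be invertible for large $n$, and hence so would $b$ and $v$. Thus $Av$ is a proper left ideal.

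Suppose that $Av$ is contained in a proper, closed, finitely generated left ideal $L$, and let $N$ be as in Proposition \ref{prop:decay}. For $j\geq1$ put
\[x_j=(\lam1-u_j)^{-1}(u-u_j).\]
Since $u-u_j$ lies in the ideal $A_{3^j}$, so does $x_j$. Also, $1-x_j=(\lam1-u_j)^{-1}v\in L$. By Proposition \ref{prop:decay}, \eqref{eq:resolvent} and the inequality $\|u-u_j\|\leq1$, we have
\[\tfrac12\,3^{\lfloor3^j/N\rfloor}\leq\|x_j\|\leq4^{2^j+1}.\]
This is false for large $j$, which proves the first statement. It follows that no maximal left ideal containing $Av$ is finitely generated.
\end{proof}

Together with Proposition \ref{prop:reduction}, this yields:

\begin{cor}\label{cor:least}
Every just infinite max-finite monoid has a least non-zero ideal.
\end{cor}

\section{Just Infinite Monoids: A Least Non-zero Ideal}\label{sec:least}

In this section $T$ denotes a just infinite max-finite monoid, and $I$ its least non-zero ideal, which exists by Corollary \ref{cor:least}. Thus $I$ is cofinite, and $I\subseteq TaT$ for every non-zero $a\in T$. By Lemma \ref{lem:fg}(2) we may fix a finite set $U\subseteq I\sm\{0\}$ with $I=TU$. We establish two restrictions on $I$, one concerning its idempotents and one its right ideals, and after each we draw the consequences for the conjecture.

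\begin{lem}\label{lem:sf}
There exist non-zero elements $s,f\in I$ with $sf=f$.
\end{lem}

\begin{proof}
Since $T$ is prime, $I^2$ is a non-zero ideal, so $I=I^2=ITU=IU$. Starting from any $u_0\in U$, we can therefore write $u_{i-1}=a_iu_i$ with $a_i\in I$ and $u_i\in U$, for $i=1,2,\dots$. As $U$ is finite, $u_i=u_j$ for some $i<j$. Take $f=u_i$ and $s=a_{i+1}\cdots a_j$.
\end{proof}

We fix such elements $s$ and $f$ for the rest of the section. The next result says in particular that $I$ is not completely $0$-simple.

\begin{prop}\label{prop:idempotent}
There is no non-zero idempotent $e\in I$ such that $eTe\sm\{0\}$ is a group.
\end{prop}

\begin{proof}
Suppose that $e$ is such an idempotent, and let $G=eTe\sm\{0\}$ and $A=A(T)$, so that $eAe=\ell^1(G)$. We have $I=TeT$, so each $u\in U$ can be written as $x_uey_u$. Hence
\begin{equation}\label{eq:orbits}
eT=eI=eTU\subseteq\{0\}\cup\bigcup_{u\in U}Gy_u.
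\end{equation}
Thus $G$ has finitely many orbits on $eT\sm\{0\}$, acting by left multiplication, and $eA=\sum_{u\in U}\ell^1(G)y_u$.

We first show that $G$ is finite. Let $W$ be the finite-dimensional vector space with these orbits as a basis. It is a right $A$-module, in which $t\in T$ sends $Gz$ to $Gzt$ if $zt\neq0$, and to 0 otherwise. The annihilator $K$ of $W$ is an ideal of finite codimension in $A$, so by Lemma \ref{lem:codim} we have $K=Ak_1+\dots+Ak_n$ for some $k_i\in K$. Therefore
\[eKe=\sum_{i=1}^n eAk_ie=\sum_{i=1}^n\sum_{u\in U}\ell^1(G)(ey_uk_ie)\]
is a finitely generated left ideal of $\ell^1(G)$. Every element of $G$ acts on $W$ in the same way as $e$, and $e$ does not act as zero. So $eKe=K\cap\ell^1(G)$ is the augmentation ideal of $\ell^1(G)$, and $G$ is finite by Proposition \ref{prop:group}.

By \eqref{eq:orbits}, the right ideal $eT$ is finite. Hence the congruence
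\[\rho=\{(a,b)\in T\times T : za=zb\text{ for all }z\in eT\}\]
has finite index. By Lemma \ref{lem:fg}(1) there are finitely many pairs $(a_i,b_i)\in\rho$ such that $\rho$ is the equivalence relation generated by the pairs $(xa_i,xb_i)$ with $x\in T$. But $xa_i=xb_i$ for every $x$ in the cofinite set $I=TeT$. So $\rho$ is generated as an equivalence relation by finitely many pairs, and all its classes are finite. Since $\rho$ has finite index, $T$ is finite, a contradiction.
\end{proof}

\begin{thm}\label{thm:stable}
Every max-finite monoid that embeds in a stable monoid is finite. In particular, the Dales--\.Zelazko conjecture holds for $\ell^1(S)$ whenever the monoid $S$ is periodic, residually finite or linear.
\end{thm}

\begin{proof}
Suppose that $S$ is an infinite max-finite monoid contained in a stable monoid $\widehat S$. By Proposition \ref{prop:reduction} we may take $T$ to be a Rees quotient of $S^0$. The set $I\sm\{0\}$ lies in a single $\mathcal{J}$-class of $S$, and hence of $\widehat S$. In particular $s\jay f=sf$, so by stability $s=fc$ for some $c\in\widehat S$. Then $s^2=sfc=fc=s$. Thus $e=s$ is a non-zero idempotent of $I$.

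Let $a\in eTe\sm\{0\}$. Since $e\in TaT$, there exist non-zero $x,y\in eTe$ with $xay=e$. Each $b\in\{a,x,y\}$ satisfies $b=eb=be$ and $b\jay e$, so by stability it belongs to the maximal subgroup of $\widehat S$ at $e$. In this group the equation $xay=e$ gives $a(yx)=(yx)a=e$. These equations hold in $S$, and hence in $T$. So every non-zero element of $eTe$ is a unit of $eTe$, contradicting Proposition \ref{prop:idempotent}.
\end{proof}

Combining Corollary \ref{cor:periodic} with the periodic case of Theorem \ref{thm:stable}, we obtain our principal result.

\begin{thm}\label{thm:countable}
Let $S$ be a monoid with $|S|<\cont$. Then every maximal left ideal of $\ell^1(S)$ is finitely generated if and only if $S$ is finite. In particular, the Dales--\.Zelazko conjecture holds for the algebra of every countable monoid.
\end{thm}

\begin{rem}
It can happen that $\ell^1(S)$ is unital for a semigroup $S$ with no identity. In that case $\ell^1(S^1)\cong\ell^1(S)\times\CC$, where $S^1$ is $S$ with an identity adjoined. Applying Theorem \ref{thm:countable} to $S^1$, we see that the conjecture holds for every separable unital Banach algebra of the form $\ell^1(S)$.
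\end{rem}

We now turn to right ideals. Let $R=fT$.

\begin{lem}\label{lem:injective}
If $a,z\in T$ and $az\neq0$, then there exists $t\in zT$ such that left multiplication by $at$ is injective on $R$. Consequently, left multiplication by $a$ is injective on the non-zero right ideal $tR\subseteq zT$.
\end{lem}

\begin{proof}
Since $s\in I\subseteq TazT$, we can write $s=xazy$ with $x,y\in T$. Put $t=zy$. Then $xat=s$, and left multiplication by $s$ fixes every element of $R$.
\end{proof}

The proof of the next result imitates the construction of a division ring from a uniform right ideal in ring theory.

\begin{prop}\label{prop:disjoint}
The right ideal $R$ contains two non-zero right ideals of $T$ whose intersection is $\{0\}$.
\end{prop}

\begin{proof}
Suppose not, so that the set $\mathcal{D}$ of non-zero right ideals contained in $R$ is closed under finite intersections. We shall map $T$ into a stable monoid, and apply Theorem \ref{thm:stable} to the image. In this proof maps are composed from right to left.

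Consider maps $\theta:D\to T$ with $D\in\mathcal{D}$ such that $\theta(xt)=\theta(x)t$ for all $x\in D$ and $t\in T$. Identify two such maps if they agree on a member of $\mathcal{D}$, and call the resulting classes \emph{germs}. Let $Y$ be the set of germs of injective maps, and let $o\notin Y$ be the germ of the zero map. Let $\Gamma\subseteq Y$ be the set of germs of injective maps with image in $R$. If $\gamma$ is such a map, then its image belongs to $\mathcal{D}$, and hence $\gamma^{-1}(D)\in\mathcal{D}$ for every $D\in\mathcal{D}$. It follows that $\Gamma$ is a group under composition, whose identity $\iota$ is the germ of the inclusion $R\to T$. This group acts on $Y\cup\{o\}$ on the right by composition. It fixes $o$, and its action on $Y$ is free, by injectivity.

Let $E$ be the monoid of all maps $Y\cup\{o\}\to Y\cup\{o\}$ that fix $o$ and commute with the action of $\Gamma$. Given $a\in T$ and an injective map $\theta:D\to T$ as above, Lemma \ref{lem:injective} shows that the map $x\mapsto a\theta(x)$ is either zero or injective on some member of $\mathcal{D}$. Thus left multiplication defines a homomorphism $\pi:T\to E$.

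Let $K$ be the ideal of $E$ consisting of the maps whose image is contained in $y\Gamma\cup\{o\}$ for some $y\in Y$. The image of $\pi(f)$ is contained in $\iota\Gamma\cup\{o\}$, so $\pi(I)=\pi(TfT)\subseteq K$. Hence $K$ is a cofinite ideal of the monoid $E'=\pi(T)\cup K$. We claim that $E'$ is group-bound. An element of $E'$ with no power in $K$ has finite order, so it suffices to consider $k\in K$, with image in $Z=y\Gamma\cup\{o\}$, say. If $k(y)=o$, then $k^2$ is the constant map to $o$, which is idempotent. Otherwise $k(y)=y\gamma$ for some $\gamma\in\Gamma$, and $k$ permutes $Z$, since $k(y\delta)=y\gamma\delta$ for all $\delta\in\Gamma$. In this case the maps $\alpha k$, where $\alpha$ runs through the powers of the permutation $k|_Z$ and of its inverse, form a subgroup of $K$ containing $k$. This proves the claim.

The monoid $\pi(T)$ is max-finite and is contained in the stable monoid $E'$, so it is finite by Theorem \ref{thm:stable}. By Lemma \ref{lem:fg}(1), the congruence $\ker\pi$ is generated as a left congruence by finitely many pairs $(a_i,b_i)$. Since $\pi(a_i)$ and $\pi(b_i)$ agree at $\iota$, left multiplication by $a_i$ agrees with left multiplication by $b_i$ on some member of $\mathcal{D}$. Intersecting these members, we find a non-zero $z\in R$ with $a_iz=b_iz$ for all $i$. The left congruence $\{(a,b) : az=bz\}$ therefore contains $\ker\pi$, so the set $Tz$ is finite.

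Every element of $I=TzT$ has the form $xzx'$, and all its powers lie in the finite set $Tzx'$. As $I$ is cofinite, it follows that $T$ is periodic. But $T$ is infinite and max-finite, contradicting Theorem \ref{thm:stable}.
\end{proof}

\begin{thm}\label{thm:free}
Every infinite max-finite monoid contains a free subsemigroup of rank $2$. In particular, the Dales--\.Zelazko conjecture holds for $\ell^1(S)$ whenever the monoid $S$ satisfies a non-trivial semigroup identity.
\end{thm}

\begin{proof}
Let $S$ be infinite and max-finite, and take $T$ to be a Rees quotient of $S^0$, as in Proposition \ref{prop:reduction}. By Proposition \ref{prop:disjoint} there are non-zero right ideals $R_1,R_2\subseteq R$ with $R_1\cap R_2=\{0\}$. Applying Lemma \ref{lem:injective} with $a=1$, we find $t_i\in R_i$ ($i=1,2$) such that left multiplication by $t_i$ is injective on $R$. So $t_1$ and $t_2$ act on $R\sm\{0\}$ as injections with disjoint images.

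Suppose that two distinct words in $t_1$ and $t_2$ had the same action. By injectivity we may cancel their longest common prefix. If both remaining words are non-empty then their images are disjoint; if one is empty then it acts surjectively and the other does not. Both cases are impossible, so $t_1$ and $t_2$ freely generate a subsemigroup of $T$, and hence of $S$. Finally, the free semigroup of rank 2 satisfies no non-trivial identity.
\end{proof}

Theorems \ref{thm:countable}, \ref{thm:free}, \ref{thm:stable} and \ref{thm:characters} together prove the Main Theorem. Our arguments leave the following case undecided.

\begin{op}\label{op}
Is there a max-finite monoid of cardinality at least $\cont$?
\end{op}

If there is, then the results above show that there is one with a cofinite least non-zero ideal $I$, such that $I$ has cardinality at least $\cont$, is not completely $0$-simple, and contains a free subsemigroup of rank 2.

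\end{document}
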